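\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Tree}{Tree}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Complexity of Constraint Satisfaction Problems\\ on Trees of Arbitrary Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the complexity of constraint satisfaction problems whose variables denote vertices of an unknown rooted tree. The tree may have unbounded branching, siblings are ordered, edges carry one of finitely many colours, and variables may denote inner vertices as well as leaves. Constraints are arbitrary Boolean combinations of statements about youngest common ancestors and the edges that leave them. We show that every such problem is in P or NP-complete, with the border predicted by the Bodirsky--Pinsker conjecture. No particular relation has to be present in the constraint language. This extends the dichotomy of Bodirsky, Jonsson, and Pham for the leaves of binary trees. More generally, we prove a transfer theorem for trees in which the children of each vertex carry a finitely bounded ordered Ramsey structure. The proof needs no classification of reducts. It combines Ramsey theory for trees with ideas from tame congruence theory and the Hales--Jewett theorem.
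\end{abstract}

\section{Introduction}

A tree consistency problem asks whether several pieces of partial information about an unknown rooted tree can be true at once. The classical example is rooted triple consistency, where each piece says that two leaves are more closely related to each other than to a third~\cite{ASSU}. Many applications involve more than the leaves of a binary tree. Phylogenies may contain vertices with many children~\cite{NW}. In reasoning about branching time~\cite{BJ} and in tree description languages~\cite{BKutz} the variables denote inner vertices, and tree descriptions also refer to the left-to-right order of siblings.

Bodirsky, Jonsson, and Pham~\cite{BJP}, extending work of Bodirsky and Mueller~\cite{BM}, proved that all problems on the leaves of unordered binary trees are in P or NP-complete. The corresponding theorem for linear orders is due to Bodirsky and K\'ara~\cite{BK}. Both are instances of the dichotomy conjecture of Bodirsky and Pinsker (see~\cite{BPP,Book}), and their tractable cases have been studied further in~\cite{BPS}. The question for the binary branching semilinear order goes back to~\cite[Section~7.4]{Thesis}. The model-complete cores of its reducts were determined in~\cite{BBPP}, and a complexity classification was announced by Bodirsky and Pham~\cite{Talk}.

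We prove a dichotomy that contains all these classes. It allows unbounded branching or any fixed bound on the branching, inner vertices, the order of siblings, and edge colours, in any combination (Theorem~\ref{thm:complexity}). The constraint language is arbitrary. In particular, it need not contain the rooted triple relation or the ancestor relation, so problems about unrooted trees are included. The result follows from a transfer theorem (Theorem~\ref{thm:main}). Suppose that the children of every vertex carry a structure taken from an ordered Ramsey structure $\D$. If the dichotomy holds on the orbits of $\D$ over two constants, then it holds for all reducts of the tree over $\D$.

The proof in~\cite{BJP} starts from a list of the possible model-complete cores~\cite{Reducts}. We work without such a list. We pull the orbits of the core back to the tree and show that the template either collapses to a linear order or to the children of one vertex, or cannot flatten all trees to combs. In the latter case, a template that does not meet the hardness criterion has polymorphisms that overwrite one subtree and keep the others. The constraints can then be solved from the root upwards. What remains is to find a \emph{non-constant} solution to a problem at the root. We reduce this task to a Boolean problem, a finite problem with a Mal'tsev polymorphism, or a problem to which the hypothesis on $\D$ or the finite-domain dichotomy applies.

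The notions of dominance, freeness, and split relation, and the alternation of splitting and contraction in the algorithm, are adapted from~\cite{BJP} and have precursors in~\cite{ASSU,BK,BM}. Canonical maps into cores were studied by Mottet and Pinsker~\cite{MP}. The analysis at the root is modelled on minimal sets and P\'alfy's theorem in tame congruence theory~\cite{HM,Palfy}.

Section~\ref{sec:problems} defines the problems, and Section~\ref{sec:algebra} recalls the algebraic and Ramsey-theoretic background. Section~\ref{sec:toolbox} puts the template into a normal form. Section~\ref{sec:free} constructs the overwriting polymorphisms. Section~\ref{sec:split} gives the algorithm, and Section~\ref{sec:local} solves the problem at the root. Section~\ref{sec:main} completes the proofs and describes what remains open.

\section{Tree Problems}\label{sec:problems}

In this section we define the class of problems, give examples, and rewrite the problems as CSPs of $\omega$-categorical structures. Finite structures count as $\omega$-categorical. We refer to~\cite{Book} for standard notions.

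\subsection{Rooted trees}\label{sec:words}

An \emph{alphabet} is a finite or countable structure $\D$, with domain $D$ of size at least two and finite relational signature, which is homogeneous, finitely bounded, and Ramsey, and has a linear order among its relations. The main examples are
\begin{itemize}
\item $\F_k$, the set $\{1,\dots,k\}$ with its order and all singletons as unary relations ($k\ge2$);
\item $\Q_m$, the order of the rationals with a partition into $m$ dense colour classes ($m\ge1$).
\end{itemize}
We view the set $D^*$ of finite words as a tree with the root at the bottom. We write $x\le y$ if $x$ is a prefix of $y$, and $x\sqcap y$ for the longest common prefix, also called the \emph{meet}. For each relation $P$ of $\D$, let $P(v;x_1,\dots,x_n)$ hold if each $x_i$ begins with $vd_i$ for some $(d_1,\dots,d_n)\in P$. A \emph{finite tree} is a finite substructure of $D^*$ in this signature, taken up to isomorphism. It consists of a root, a finite set of letters, and a finite tree (a \emph{branch}) for each of these letters. Over $\Q_m$ we obtain all ordered trees with $m$ edge colours. Over $\F_k$ we obtain the trees with at most $k$ children per vertex, in numbered positions.

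Fix two distinct letters $0$ and $1$. For $w=d_1\cdots d_n$ put $\tilde w:=0d_10d_2\cdots0d_n$. The map $w\mapsto\tilde w0$ is a self-embedding of $D^*$, and the words $\tilde w1$ are pairwise incomparable.

\subsection{Tree problems}

A \emph{tree formula} is a quantifier-free formula built from $=$, $\sqcap$, and the relations $P$. The \emph{type} of a tuple is the set of tree formulas it satisfies. A finite set $\Phi$ of tree formulas defines the following problem.

\medskip
\noindent{\bf Tree$_\D(\Phi)$}\\
INSTANCE: A finite set of formulas, each obtained from a member of $\Phi$ by substituting variables.\\
QUESTION: Do these formulas have a common solution in $D^*$?

\begin{example}
Suppose that each formula of $\Phi$ forces any two of its variables to be equal or incomparable. Then $w\mapsto\tilde w1$ turns every solution into a solution on the leaves of a tree. So the phylogeny problems of~\cite{BJP} are tree problems over $\F_2$. Over $\Q_1$ we obtain their counterparts for unbounded branching, where one can also express that three leaves form a fan.
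\end{example}

\begin{example}
The ancestor relation $x\le y$ is defined by $x\sqcap y=x$, and the lexicographic order of words is defined by a tree formula as well. Hence tree problems include all constraints built from dominance and precedence, and all temporal CSPs. The CSPs of reducts of the semilinear order $(\mathbb S_2;\le)$ of~\cite{BBPP} are tree problems over $\F_2$.
\end{example}

\begin{theorem}\label{thm:complexity}
Let $\D$ be $\Q_m$ or $\F_k$, and let $\Phi$ be a finite set of tree formulas. Then $\Tree_\D(\Phi)$ is in P or NP-complete.
\end{theorem}

\subsection{Tree problems as CSPs}

The finite trees over $\D$ form an amalgamation class (see Section~\ref{sec:ramsey}). Its Fra\"iss\'e limit $\T$, with domain $T$, is the \emph{generic tree over} $\D$. It is $\omega$-categorical, and its orbits of tuples are the types. A \emph{reduct} of $\T$ is a structure on $T$ whose relations are first-order definable in $\T$, that is, unions of types. The problems $\Tree_\D(\Phi)$ are exactly the CSPs of the finite-signature reducts of $\T$.

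A \emph{cone at} $v\in T$ is a class of the equivalence relation $x\sqcap y>v$ on $\{x:x>v\}$. The \emph{hull} of a non-empty set $Y\subseteq T$ is
\[
[Y]:=\{x\in T: x\ge y\sqcap y'\text{ for some }y,y'\in Y\}.
\]
Hulls are closed upwards and under meets, and any two hulls are nested or disjoint. A hull that contains a point above $w$, but not $w$, lies in one cone at $w$. In particular, finitely many pairwise disjoint hulls lie in pairwise disjoint cones.

For a tuple $t$ and a set $I$ of coordinates, $t_I$ denotes the subtuple on $I$. A non-empty set $I$ is a \emph{block} of $t$ if $t_j\notin[t_I]$ for all $j\notin I$. Equivalently, some cone contains precisely the entries with coordinates in $I$. The \emph{top blocks} are those given by the cones at the meet of all entries. The following facts are immediate from the homogeneity of $\T$ and the description of finite trees.

\begin{itemize}
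\item[(T1)] The cones at a vertex form a copy of $\D$. Each cone $U$ is isomorphic to $\T$. Each self-embedding of $U$ extends by the identity to a self-embedding of $\T$. In this way $\Aut(U)$ is a subgroup of $\Aut(\T)$.
\item[(T2)] If $I$ is a block of $t$, then the type of $t$ is determined by the type of $t_I$ and the type of the tuple obtained by deleting all but one entry of $I$. It does not matter which entry is kept. Inside the cone we may replace $t_I$ by a copy of any tuple $y$; the result is denoted by $t[I:=y]$.
\item[(T3)] If $y\not\le x$ and $Y$ is finite, then there is $x'$ such that $(x',y')$ has the type of $(x,y)$ for all $y'\in Y$. Hence an equivalence relation that contains all pairs of one type of distinct points is $T^2$. In particular, the only invariant equivalence relations are equality and $T^2$.
\end{itemize}

A tuple is a \emph{comb} if its entries can be listed so that each lies outside the hull of the later ones. Subtuples of combs are combs. A $4$-tuple with two disjoint blocks of size two is not a comb.

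\section{The Universal-Algebraic Approach}\label{sec:algebra}

We recall the general results that we need and state the border between tractability and hardness.

\subsection{Cores and the Border Between Tractability and Hardness}

An $\omega$-categorical structure is a \emph{model-complete core} if its endomorphisms preserve all orbits of tuples. Its orbits are then primitive positive (pp) definable. Every $\omega$-categorical structure $\Gamma$ is homomorphically equivalent to a model-complete core, which embeds into $\Gamma$ and has no more orbits of $n$-tuples than $\Gamma$~\cite{Book}. A \emph{pseudo-Siggers} polymorphism of a model-complete core is a $6$-ary polymorphism $s$ such that
\[
s(x,y,x,z,y,z)\quad\text{and}\quad s(y,x,z,x,z,y)
\]
lie in the same orbit for all tuples $x,y,z$ of equal length. By compactness this is equivalent to the usual definition with outer endomorphisms. We say that $\Gamma$ is \emph{hard} if it pp-constructs the clique $K_3$ in the sense of~\cite{BOP}. If $\Gamma$ is not hard, then neither are the structures pp-definable in $\Gamma$ or homomorphically equivalent to it.

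\begin{theorem}\label{thm:known}
Let $\Gamma$ be $\omega$-categorical with model-complete core $\Delta$.
\begin{enumerate}
\item If $\Gamma$ is hard and has finite signature, then $\Csp(\Gamma)$ is NP-hard~\cite{BOP}.
\item If $\Gamma$ is not hard, then $\Delta$ has a pseudo-Siggers polymorphism~\cite{BOP,BP}. The converse holds if $\Gamma$ has at most $2^{n^{O(1)}}$ orbits of $n$-tuples~\cite{BKOPP}.
\item If $\Gamma$ is not hard, has finite signature, and is finite~\cite{Bulatov,Zhuk} or a reduct of $(\Q;<)$~\cite{BK,Book}, then $\Csp(\Gamma)$ is in P.
\end{enumerate}
\end{theorem}

\begin{definition}
An \emph{orbit structure} of $\D$ is a finite-signature structure whose domain is an orbit of $\Aut(\D,a,b)$ on $D$, for some $a,b\in D$, and whose relations are invariant under this group. The alphabet $\D$ is \emph{tame} if each of its orbit structures is hard or has its CSP in P.
\end{definition}

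The Bodirsky--Pinsker conjecture says that a finite-signature reduct of a finitely bounded homogeneous structure is hard or has its CSP in P. It implies that all alphabets are tame. The following transfer theorem is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite-signature reduct of the generic tree over a tame alphabet. If the model-complete core of $\Gamma$ has a pseudo-Siggers polymorphism, then $\Csp(\Gamma)$ is in P. Otherwise $\Gamma$ is hard and $\Csp(\Gamma)$ is NP-complete.
\end{theorem}

\subsection{Ramsey Theory for Trees}\label{sec:ramsey}

For ordered trees and trees of bounded branching the next theorem is classical~\cite{Deuber,Leeb,Sokic}. The usual induction works for every alphabet.

\begin{theorem}\label{thm:ramsey}
For all finite trees $P,P'$ and all $r$ there is a finite tree $F$ such that every $r$-colouring of the copies of $P$ in $F$ is constant within some copy of $P'$.
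\end{theorem}

\begin{proof}
We use induction on $|P|$. Let $|P|=1$. For every $r$-colouring of $D^*$ there are a word $w$ and a colour that occurs above every extension of $w$, since otherwise we could discard the colours one by one. We embed $P'$ into this colour from the root upwards, and obtain a finite $F$ by compactness.

Let $|P|>1$, and let $A$ be the set of letters at its root. First we find, for each $P'$, a tree $F$ such that every colouring admits a copy of $P'$ at the root of $F$ in which all copies of $P$ at that root have one colour. As the letters of $F$ take a Ramsey witness in $\D$ for $A$ and the letters of $P'$, and take very large branches. For each copy of $A$ in turn, the induction hypothesis and the product Ramsey theorem let us shrink the branches so that all copies of $P$ over it have one colour. The branches are chosen so large that each still contains all branches of $P'$ at the end. A monochromatic copy of the letters of $P'$ gives the claim.

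Apply this at the root and then recursively in the branches. We obtain copies of any prescribed tree in which the colour of a copy of $P$ depends only on its root. The case $|P|=1$ finishes the proof.
\end{proof}

Finite trees are rigid and have the joint embedding property. So they form an amalgamation class~\cite{Nesetril}, and $\Aut(\T)$ is extremely amenable~\cite{KPT}. Extreme amenability passes to direct products and to stabilisers of finite tuples.

Let a group $K$ act on a countable set $Z$. A map $f$ from $Z$ to an $\omega$-categorical structure is \emph{canonical for} $K$ if $f(t)$ and $f(\alpha t)$ lie in the same orbit for all tuples $t$ and all $\alpha\in K$. If $K$ is extremely amenable and acts continuously, then for every $f$ there is a canonical map that agrees on each finite set with some $\beta f\alpha$, where $\alpha\in K$ and $\beta$ is an automorphism of the target~\cite{Canon}. To \emph{canonise} $f$ is to replace it by such a map. This preserves every restriction on the orbits of the images of a $K$-invariant family of tuples. An operation on $T$ is \emph{diagonally canonical} if it is canonical for $\Aut(\T)$ acting on all arguments simultaneously.

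We also use the standard compactness argument: restrictions on the orbits of images that can be met on every finite subset of $Z$ can be met on all of $Z$.

\section{Toolbox}\label{sec:toolbox}

Until the end of Section~\ref{sec:local}, the alphabet $\D$ is tame, $\Gamma$ is a finite-signature reduct of $\T$ that is not hard, and $\Delta$ is its model-complete core. In this section we transfer the orbits of $\Delta$ to $T$, set the degenerate cases aside, and prove three lemmas about hulls.

\subsection{A Normal Form}

Choose homomorphisms $h\colon\Gamma\to\Delta$ and $\iota\colon\Delta\to\Gamma$, with $h$ canonical for $\Aut(\T)$. Two tuples are \emph{equivalent}, written $t\equiv t'$, if $h(t)$ and $h(t')$ lie in the same orbit of $\Aut(\Delta)$. A relation is \emph{saturated} if it is the preimage under $h$ of a non-empty relation that is pp-definable in $\Delta$. Replacing the relations of $\Gamma$ by the preimages of those of $\Delta$ gives a homomorphically equivalent reduct. So we assume that each relation of $\Gamma$ is saturated or empty.

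For a saturated relation $R$ and a set $J$ of coordinates, let $R_J$ consist of the tuples equivalent to $t_J$ for some $t\in R$. Since $h\iota$ preserves orbits, $R_J$ is the preimage of the corresponding projection in $\Delta$, and hence saturated.

Let $\C$ be the locally closed clone of all operations that preserve the saturated relations. It contains all self-embeddings of $\T$, and it contains $\iota f(hx_1,\dots,hx_n)$ for every polymorphism $f$ of $\Delta$. It has the following properties.

\begin{itemize}
\item[(C1)] $\C$ preserves every $\equiv$-class. A unary map $u$ is in $\C$ if and only if $u(t)\equiv t$ for all $t$.
\item[(C2)] There is a canonical unary $e\in\C$ such that, whenever $t\equiv t'$, some unary $u\in\C$ maps $t$ to $e(t')$.
\item[(C3)] There is a diagonally canonical $s\in\C$ with $s(x,y,x,z,y,z)\equiv s(y,x,z,x,z,y)$ for all tuples $x,y,z$.
\end{itemize}

For (C2), canonise $\iota h$. Then $e(t')=\beta\iota h(\alpha t')=\beta\iota\gamma h(t)$ for suitable automorphisms $\alpha,\beta,\gamma$. For (C3), canonise the operation obtained from a pseudo-Siggers polymorphism of $\Delta$. For $f\in\C$ we write $\hat f(x):=f(x,\dots,x)$.

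\subsection{A Preclassification}

We call $\Gamma$ \emph{flat} if it is homomorphically equivalent to a reduct of $(\Q;<)$ or to an orbit structure of $\D$. In this case $\Csp(\Gamma)$ is in P, by Theorem~\ref{thm:known} or by tameness. \emph{Until the end of Section~\ref{sec:local} we assume that $\Gamma$ is not flat.}

\begin{lemma}\label{lem:pre}
\begin{enumerate}
\item Equivalent tuples have the same equalities between their entries.
\item If $u\in\C$ is unary and canonical, then every block of $t$ is a block of $u(t)$.
\item Some injective tuple is not equivalent to a comb.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By (T3), $h$ is injective or constant. If it is constant, then $\Gamma$ is flat.

2. Suppose that $u(x)\in[u(U)]$ for a cone $U$ and some $x\notin U$. By (T3), the map $m(z):=u(z)\sqcap u(x)$ is injective or constant on $U$.

Suppose that it is injective. Its values form a chain, so it orders $U$ linearly. The type of $(u(z),u(x))$ does not depend on $z\in U$. By (T2), the type of a tuple from $u(U)$ therefore depends only on its order type. As $\Gamma$ is homomorphically equivalent to its substructure on $u(U)$, it is homomorphically equivalent to a reduct of $(\Q;<)$.

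Suppose that $m$ has the constant value $w$. If $u(z)=w$ for one $z\in U$, then this holds for all, contrary to item~1. The points of $u(U)$ do not all lie in one cone at $w$, since $u(x)\in[u(U)]$. By (T3) they lie in pairwise different cones. Fix $a,b\in D$ and colour $z\in U$ by the $\Aut(\D,a,b)$-orbit of the cone of $u(z)$. By Theorem~\ref{thm:ramsey}, one colour $\Omega$ contains copies of all finite trees. Choose one point in each cone of $\Omega$. The substructure of $\Gamma$ on these points is an orbit structure, and by compactness $\Gamma$ maps homomorphically to it. So $\Gamma$ is flat in both cases.

3. Otherwise compactness and canonisation give a canonical $u\in\C$ that maps every injective tuple to a comb. This contradicts item~2.
\end{proof}

By item~2, a canonical unary $u\in\C$ maps disjoint cones to sets with disjoint hulls.

\subsection{Hulls}

Let $f\colon Z\to T$ be canonical for a group $K$. A non-empty $K$-invariant set $B\subseteq Z$ is \emph{dispersed} if for every finite non-empty $B_0\subseteq B$ there is $\alpha\in K$ such that $[f(B_0)]$ and $[f(\alpha B_0)]$ are disjoint.

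\begin{lemma}\label{lem:dispersed}
If $B$ is dispersed and $K$ fixes $z$, then $f(z)\notin[f(B)]$. If $B$ and $B'$ are dispersed, then $[f(B)]$ and $[f(B')]$ are equal or disjoint.
\end{lemma}

\begin{proof}
Let $f(z)\in[f(B)]$. Every finite $B_0\subseteq B$ can be enlarged so that $f(z)\in[f(B_0)]$. With $\alpha$ as in the definition, $f(\alpha z)$ lies in $[f(\alpha B_0)]$ and hence outside $[f(B_0)]$. So $\alpha z\ne z$, and the hull of $\{f(z),f(\alpha z)\}$ contains $f(B_0)$. If $[f(B')]\subseteq[f(B)]$, we take $z\in B'$ and obtain the reverse inclusion.
\end{proof}

\begin{lemma}\label{lem:attach}
Let $j\in\C$ be unary and let $l\colon T^n\to T$. Suppose that together they form a map on the disjoint union of $T$ and $T^n$ that is canonical for the diagonal action of $\Aut(\T)$. Suppose also that $(l(\bar x),j(t))\equiv(x_1,t)$ whenever some cone contains $x_1,\dots,x_n$ and no entry of $t$. Then $l(U^n)\subseteq[j(U)]$ for every cone $U$.

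In particular, if $f\in\C$ is diagonally canonical, then $f(U^n)\subseteq[\hat f(U)]$ for every cone $U$, and $T^n$ is dispersed for the diagonal action.
\end{lemma}

\begin{proof}
By (T1) and canonicity it suffices to show $l(T^n)\subseteq[j(T)]$. Suppose that $l(\bar x)\notin[j(T)]$. By canonicity and (T2), the type of $(l(\alpha\bar x),j(t))$ depends only on the type of $t$, and not on $\alpha\in\Aut(\T)$.

Let $(z,t)$ be an injective tuple in which $z$ is maximal. Some $\alpha$ moves $\bar x$ into a cone that contains $z$ and no entry of $t$. Hence the $\equiv$-class of $(z,t)$ depends only on the type of $t$. So we may move $z$, without changing the class, to a point outside $[t]$ that is incomparable with all entries of $t$. Repeat this with a maximal one among the entries not yet moved. The result is a comb, contrary to Lemma~\ref{lem:pre}.

For the last statement take $l=f$ and $j=\hat f$; the hypothesis holds by (C1). Every finite subset of $T^n$ lies in some $U^n$, and $U$ can be moved to a disjoint cone.
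\end{proof}

\begin{lemma}\label{lem:antichain}
Some finite antichain is not equivalent to a comb.
\end{lemma}

\begin{proof}
Otherwise, by (C2) and Lemma~\ref{lem:pre}(2), every finite antichain is mapped to a comb by some unary $u\in\C$. Represent a finite subset of $T$ by words $w$, and embed the words $\tilde w0$ and $\tilde w1$ from Section~\ref{sec:words} into $\T$. Choose $u$ for the antichain of all $\tilde w1$, and put $j(w):=u(\tilde w0)$ and $l(w):=u(\tilde w1)$. If $w$ is a prefix of no entry of $t$, then $(\tilde w1,\tilde t0)$ has the type of $(w,t)$.

By compactness and canonisation we obtain maps $j,l$ as in Lemma~\ref{lem:attach}, with $n=1$, such that $l$ maps every injective tuple to a comb. Take two points from each of two disjoint cones. By Lemma~\ref{lem:attach}, their images under $l$ form two disjoint blocks, a contradiction.
\end{proof}

\section{Overwriting Subtrees}\label{sec:free}

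We show that the part of a tuple inside one cone can be exchanged independently of the rest. As a consequence, equivalent tuples never have conflicting rooted triples.

\subsection{Dominance}

A \emph{box} is a product whose factors are cones or $T$. An operation $f$ is \emph{dominated by the $i$-th argument} on a box if every block of $t^i$ is a block of $f(t^1,\dots,t^n)$, for all tuples $t^1,\dots,t^n$ over the respective factors. This holds for at most one $i$, since blocks do not overlap. By (T1), the following lemma applies to any box on which $f$ is canonical for the product of the automorphism groups of the factors.

\begin{lemma}\label{lem:dom}
Let $f\in\C$ be canonical for $\Aut(\T)^n$. Then $f$ is dominated by one of its arguments. If $n=2$ and this is the first argument, then $f(t,y)$ has the type of $f(t,t)$ for every injective $t$ and every $y$. In particular $f(t,y)\equiv t$.
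\end{lemma}

\begin{proof}
Let $B_i(U)$ be the box with $U$ in position $i$ and $T$ elsewhere. Fix a cone $U$. The hulls $[f(B_i(U))]$ intersect, so they are nested; let $i$ give the smallest. Let $j\ne i$. Automorphisms applied in position $i$ preserve $B_j(U)$ and can move any point of $T^n$ into $B_i(U)$. Hence $[f(B_j(U))]=[f(T^n)]$.

Every cone contains a translate of $U$, and $f$ behaves on every box as it does on $T^n$. So replacing a factor $T$ in a position $j\ne i$ of a box by a cone never changes the hull of the image. With Lemma~\ref{lem:attach} we get $f(B_i(V))\subseteq[\hat f(V)]$ for every cone $V$. Applying this to subcones, we see that $B_i(V)$ is dispersed for $\Aut(V)$ acting in position $i$. By Lemma~\ref{lem:dispersed}, $[f(B_i(V))]$ contains no $f(\bar x)$ with $x_i\notin V$. This is domination by the $i$-th argument.

For the second statement use induction on the length of $t$. The top blocks of $t$ are blocks of both images, and on each of them the types agree by induction. By (T2) we may assume that all top blocks are singletons. By domination and (T2), changing the entry of $y$ at such a block does not change the type of $f(t,y)$. At most one coordinate is in no top block, so we can change $y$ into a tuple of the type of $t$.
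\end{proof}

\subsection{Switching}

A binary $g\in\C$ \emph{keeps} a cone $U$ if it is dominated by the first argument on $U\times T$, and \emph{overwrites} $U$ if it is dominated by the second. We write $g[U]:=[g(U\times T)]$.

We say that $g$ is \emph{canonical on} a family of pairwise disjoint cones if it is canonical for the product of their automorphism groups in the first argument and $\Aut(\T)$ in the second. This can be achieved by canonising, which does not affect the cones of the family that are already kept or overwritten. Then every cone $U$ of the family is kept or overwritten, and $U\times T$ is dispersed for the group acting on the dominating argument. By Lemma~\ref{lem:dispersed}:
\begin{itemize}
\item[(H)] The hulls $g[U]$ are pairwise equal or disjoint. If $U$ is kept, then $g[U]$ contains no $g(x,y)$ with $x\notin U$.
\end{itemize}

For disjoint cones write $U\to V$ if some $g\in\C$ overwrites $U$ and keeps $V$. By (T1), this depends only on the type of the pairs in $U\times V$.

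\begin{lemma}\label{lem:switch}
For all disjoint cones $U,V$ we have $U\to V$ or $V\to U$.
\end{lemma}

\begin{proof}
We first show that $\to$ is not empty. Take disjoint cones $W,V_1,V_2$ and disjoint cones $W_1,\dots,W_6\subseteq W$. The operation $s$ is canonical on $W_1\times\dots\times W_6$, so it is dominated there by some argument $i$. For $J\subseteq\{1,\dots,6\}$ let $s_J(x,y)$ be $s$ with $x$ at the positions in $J$ and $y$ elsewhere. The two sides of (C3) have different variables in position $i$. Hence there are $J\ni i$ and $J'\not\ni i$ with $s_J(t,y)\equiv s_{J'}(t,y)$ for all $t,y$.

Both operations are canonical on $V_1\times V_2$. They are dominated there by the same argument, for otherwise Lemma~\ref{lem:dom} would make all injective tuples of equal length equivalent. So we can choose $L\in\{J,J'\}$ such that $s_L$ is dominated by the first argument on $V_1\times V_2$ if and only if $i\notin L$.

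Let $\beta_k$ map $W$ isomorphically onto $W_k$ and fix all other points. Let $g(x,y)$ be obtained from $s_L(x,y)$ by applying $\beta_k$ to the $k$-th argument of $s$, for every $k$. Then $g$ is canonical on $V_1\times V_2$, on $W\times V_2$, and on $W\times W$. Its dominating arguments on the first and the last of these boxes differ. So they differ on two consecutive boxes. Identifying their common factor with $T$, and exchanging the arguments if necessary, gives a pair in $\to$.

Now let $U,V$ be given. Take $g$ witnessing $U'\to U''$ for two cones inside $U$, and canonise it on $U',U'',V$. If $V$ is kept, then $U'\to V$, and so $U\to V$. Otherwise $V\to U''$, and so $V\to U$.
\end{proof}

\begin{proposition}\label{prop:switch}
For all disjoint cones $U,V$ we have $U\to V$.
\end{proposition}

\begin{proof}
We begin with a claim: \emph{if $U\not\to V$, and $g$ is canonical on $U,V$ and overwrites $U$, then $g[U]=g[V]$.} Clearly $g$ overwrites $V$. If the hulls differ, they lie in disjoint cones $U'$ and $V'$. If $g'$ witnesses $U'\to V'$, then $g'(g(x,x),y)$ witnesses $U\to V$. If $g'$ witnesses $V'\to U'$, then $g'(g(x,y),x)$ does. By Lemma~\ref{lem:switch} this proves the claim.

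Suppose that $U\not\to V$. We show by induction that every finite antichain $X$ is mapped to a comb by a unary member of $\C$, which contradicts Lemma~\ref{lem:antichain}. Let $|X|\ge2$. We may assume that there are disjoint cones $U_x\subseteq U$ with $x\in U_x$ for $x\in X$. Consider the operations $g\in\C$ that are canonical on $V$ and the $U_x$ and keep at least one $U_x$; the first projection is one. Choose $g$ to overwrite as many $U_x$ as possible.

Only one $U_x$ is kept. Indeed, suppose that $U_a$ and $U_b$ are kept. By (H) we can enclose the distinct hulls $g[U_x]$ in disjoint cones, and those for $a$ and $b$ are different. By Lemma~\ref{lem:switch} some $g'$, canonical on these cones, overwrites one of the two and keeps the other. Then $g'(g(x,y),y)$, after canonising, contradicts the choice of $g$.

Let $U_a$ be the kept cone and $X':=X\setminus\{a\}$. By the claim, $g[U_x]=g[V]$ for $x\in X'$. By canonicity, $[g(U_x\times W)]=[g(V\times W)]$ for every cone $W$. As $U_x$ is overwritten, $g(x,y)$ lies in this hull if and only if $y\in W$. By induction some $u\in\C$ maps $X'$ to a comb. It follows that $x\mapsto g(x,u(x))$ also maps $X'$ to a comb, inside $g[V]$. By (H) it maps $a$ outside this hull. So the image of $X$ is a comb.
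\end{proof}

\subsection{Freeness}

From now on fix a vertex $v$ and denote the cones at $v$ by $U_d$, $d\in D$. Let $D_\bullet:=D\cup\{\bullet\}$ and $U_\bullet:=\{v\}$. For $x\ge v$ let $\pi(x)$ be the $d\in D_\bullet$ with $x\in U_d$.

\begin{lemma}\label{lem:gd}
For each $d\in D$ there is $g_d\in\C$, canonical on the cones at $v$, that overwrites $U_d$, keeps the other cones at $v$, and satisfies $g_d(v,y)\notin g_d[U_c]$ for all $y\in T$ and $c\in D$.
\end{lemma}

\begin{proof}
Given disjoint cones $V,V_1,\dots,V_k$, take $g^i$ witnessing $V\to V_i$ and canonical on all these cones. Then $g^1(x,g^2(x,\dots g^k(x,y)\dots))$ overwrites $V$ and keeps every $V_i$.

By compactness, canonisation, and (H), it suffices to find, for each finite $X\subseteq D\setminus\{d\}$, an operation $g$ that overwrites $U_d$, keeps $U_c$ for $c\in X$, and has $g(v,y)\notin g[U_d]$ for all $y$. Suppose that there is none for $X$.

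Let $(z,t)$ be an antichain in $U_d$, and enclose its entries in disjoint subcones of $U_d$. Choose $g$ that overwrites the subcone $V\ni z$, keeps the other subcones and all $U_c$ with $c\in X$, and is canonical on these cones. Apply the assumption to $g(\beta x,y)$, where $\beta$ shrinks $U_d$ onto $V$. We get $g(v,y)\in g[V]$ for some $y$, and hence for all $y$. By (H) and (T2), the tuples $\hat g(v,t)$ and $\hat g(z,t)$ have the same type. So $(z,t)\equiv(v,t)$, and the class of $(z,t)$ depends only on the type of $t$. Moving the entries one at a time, we turn every antichain into an equivalent comb. This contradicts Lemma~\ref{lem:antichain}.
\end{proof}

The treatment of entries that are equal to $v$ requires a case distinction.

\begin{definition}
For binary $f\in\C$ write $y\sim_f y'$ if $f(v,y)$ and $f(v,y')$ are equal or lie in a common hull $f[U_d]$ with $d\in D$. This is an equivalence relation, because hulls are nested or disjoint. We are in the \emph{exact case} if $\sim_f$ is $T^2$ for every $f$, and in the \emph{injective case} otherwise.
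\end{definition}

In the exact case $g_d(v,y)$ does not depend on $y$. Likewise, a binary $f\in\C$ that is canonical for $\Aut(\T)^2$ and dominated by the first argument does not depend on the second. So in the exact case Lemma~\ref{lem:dom} holds for non-injective $t$ as well.

Let $\pi(t)=\sigma$, and put $I_c:=\sigma^{-1}(c)$ for the letters $c\in D$ that occur in $\sigma$. Suppose that we are in the exact case or that $\bullet$ occurs at most once in $\sigma$. The hulls $g_d[U_c]$ are pairwise disjoint and avoid all points $g_d(v,y)$. With canonicity this gives:
\begin{itemize}
\item[(S)] For every $y$, the sets $I_c$ are blocks of $g_d(t,y)$. After all but one entry of each $I_c$ is deleted, the type of $g_d(t,y)$ depends only on $\sigma$ and $d$.
\end{itemize}

\begin{proposition}\label{prop:free}
\begin{enumerate}
\item If $I$ is a block of $t$ and $y\equiv t_I$, then $t[I:=y]\equiv t$.
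\item Let $R$ be saturated and $t\in R$. Let $t'$ satisfy $\pi(t')=\pi(t)$ and $t'_{I_c}\in R_{I_c}$ for all $c$. In the injective case assume that $t'$ is injective. Then $t'\in R$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. We may assume that $t$ is injective. Every proper block lies in a top block, so by induction it suffices to treat top blocks. Move the meet of $t$ to $v$, and let $I=I_d$. By (C2) there is $t^*\equiv t$ with $t^*_I=e(y)$. Put $t':=t[I:=e(y)]$. By (S), Lemma~\ref{lem:dom}, and (T2), the tuples $g_d(t,t^*)$ and $g_d(t',t')$ have the same type. By (C1) we get $t\equiv t'$. The same argument, applied to $t[I:=y]$ in place of $t$, gives $t[I:=y]\equiv t'$.

2. By item~1 it suffices to modify $t$, within $R$ and without changing $\pi(t)$, so that $t_{I_c}\equiv t'_{I_c}$ for all $c$. Suppose that this has been achieved for some letters, and let $d$ be another one. Choose $y\in R$ with $y_{I_d}\equiv t'_{I_d}$, and put $r:=g_d(t,y)\in R$. By Lemma~\ref{lem:dom} we have $r_{I_c}\equiv t'_{I_c}$ for $c=d$ and for the letters treated before. Let $t''$ arise from $t$ by replacing every $t_{I_c}$ by a copy of $r_{I_c}$. By (S) and item~1, $t''\equiv g_d(t'',t'')\equiv r$. So $t''\in R$, and we continue with $t''$.
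\end{proof}

\subsection{Rotations}

\begin{lemma}\label{lem:rotation}
There are no equivalent triples $t,t'$ such that $\{2,3\}$ is a block of $t$ and $\{1,2\}$ is a block of $t'$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $t=(c,y,y')$. By (C2) and Lemma~\ref{lem:pre}(2), some unary $u\in\C$ has $u(y')\notin M:=[\{u(c),u(y)\}]$. Canonise $u$ for the stabiliser of $t$. Let
\[
Z:=\{z: c\sqcap y<z\sqcap y<y\sqcap y'\},\qquad Z_2:=\{z\in Z:u(z)\in M\},\qquad Z_1:=Z\setminus Z_2 .
\]
For a tuple $k$ from $Z$, the type of $(k,t)$ is determined by that of $(k,y)$. In particular, membership of $z$ in $Z_1$ or $Z_2$ depends only on the type of $(z,y)$. Every injective tuple whose last entry is maximal has the type of some $(k,y)$.

If $Z_2$ is empty, then $(k,y)\equiv(k,c)$ by (T2), and $c\notin[k]$. If $Z_1$ is empty, then $(k,y)\equiv u(k,y')$, and $u(y')\notin[u(k)]$. In both cases every injective tuple is equivalent to one in which all coordinates but one form a block. By induction and Proposition~\ref{prop:free}(1) it is equivalent to a comb, a contradiction.

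So both sets are non-empty. Write $k^i$ for the part of $k$ in $Z_i$. Since $u(k^2,y)$ forms a block of $u(k,y)$, the class of $k$ depends only on the types of $(k^1,y)$ and $(k^2,y)$. We can therefore \emph{raise} either part: without changing these types or the class of $k$, we can arrange that $(k^i,y)$ forms a block of $(k,y)$.

Fix the type $q$ of some pair $(z,y)$ with $z\in Z$. A \emph{$q$-comb} is a tuple from $Z$ whose entries all have type $q$ over $y$ and have distinct meets with $y$. It is a comb. We show by induction that every injective tuple $k$ is equivalent to a $q$-comb. Let $k$ have length at least two, and let $z$ be a maximal entry. We can place $k$ in $Z$ so that $(z,y)$ forms a block of $(k,y)$. The type of $(z,y)$ can be chosen freely without affecting the types of the other entries over $y$. So we may assume that $k^1$ and $k^2$ are both non-empty. Raise $k^2$ and replace it by an equivalent $q$-comb, using induction and Proposition~\ref{prop:free}(1). Here we take $q$ from $Z_2$, so the new entries stay in $Z_2$. Now raise $k^1$ and replace it by an equivalent $q$-comb as well. The result is a $q$-comb. This contradicts Lemma~\ref{lem:pre}(3).
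\end{proof}

\section{Split Relations}\label{sec:split}

In this section we reduce $\Csp(\Gamma)$ to a problem at the root.

\subsection{The Split Structure}

Let $R$ be a non-empty relation preserved by $\C$, not necessarily saturated. Its \emph{split relation} is
\[
S(R):=\{\pi(t): t\in R,\ \text{all entries of $t$ are}\ge v\}.
\]
It is invariant under $\Aut(\D)$, where automorphisms fix $\bullet$. It contains $(d,\dots,d)$ for every $d\in D$, since a tuple can be moved into any cone. Let $S_i(R)$ consist of the tuples of $S(R)$ in which $\bullet$ occurs at most in coordinate $i$.

\begin{definition}
The \emph{split structure} $\Sigma$ has domain $D_\bullet$. Its relations are the unary relation $D$ together with all $S(R)$ in the exact case, and with all $S_i(R)$ in the injective case.
\end{definition}

\begin{theorem}\label{thm:local}
Fix finitely many relations of $\Sigma$. It can be decided in polynomial time whether an instance over these relations has a non-constant solution. In the injective case we assume here that all variables but at most one are constrained to lie in $D$.
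\end{theorem}

The proof is given in Section~\ref{sec:local}.

\subsection{Testing Satisfiability}

Let $\Psi$ be an instance of $\Csp(\Gamma)$ with variable set $V$. By identifying coordinates of the relations we arrange that no constraint repeats a variable. If an empty relation appears, we reject. All other relations are saturated and of bounded arity, so only finitely many relations can occur. We add a trivial unary constraint on each variable. For $W\subseteq V$ let $\Psi_W$ be the instance in which each relation $R$ is replaced by $R_J$, where $J$ is the set of positions of variables from $W$.

A \emph{split} of $W$ is a non-constant map $\sigma\colon W\to D_\bullet$ that satisfies $S(R)$ for every constraint $R$ of $\Psi_W$. In the exact case all splits are \emph{legal}. In the injective case a split is legal if it takes the value $\bullet$ at most once. The restriction of a legal split to a subset is constant or a legal split. A set $W$ is \emph{stuck} if $|W|\ge2$ and $W$ has no legal split.

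\begin{lemma}\label{lem:complete}
If no subset of $W$ is stuck, then $\Psi_W$ has a solution. In the injective case it has an injective solution.
\end{lemma}

\begin{proof}
This is clear for $|W|=1$. Otherwise take a legal split $\sigma$. Send $\sigma^{-1}(\bullet)$ to $v$, and place an inductively given solution for $\sigma^{-1}(d)$ in $U_d$. Every constraint is satisfied by Proposition~\ref{prop:free}(2).
\end{proof}

\begin{lemma}\label{lem:sound}
If $W$ is an inclusion-minimal stuck set, then every solution of $\Psi$ is constant on $W$.
\end{lemma}

\begin{proof}
A solution that is not constant on $W$ gives a split of $W$, once the meet of its values on $W$ is moved to $v$. This settles the exact case.

In the injective case choose a split $\sigma$ with $W':=\sigma^{-1}(\bullet)$ as small as possible. Then $2\le|W'|<|W|$. By Lemma~\ref{lem:complete}, $\Psi_{W'}$ has an injective solution $q$. Replace $q$ by $e\circ q$. By (C2), every constraint $R$ of $\Psi_W$ now has a tuple $y^R\in R$ that agrees with $q$ on the variables from $W'$. Choose $f$ such that $\sim_f$ is not $T^2$. By (T3) we may apply an automorphism to $q$ and all $y^R$ so that $q(x)\not\sim_f q(x')$ for some $x,x'\in W'$.

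For each constraint choose $t^R\in R$ such that $\pi(t^R)$ is given by $\sigma$. Let $w$ be the meet of all entries of all tuples $f(t^R,y^R)\in R$. At a variable $z\in W'$ these tuples have the entry $f(v,q(z))$. At a variable with $\sigma$-value $d\in D$ their entries lie in $f[U_d]$. This hull does not contain $w$, since $q(x)\not\sim_f q(x')$. So it lies in one cone at $w$. After moving $w$ to $v$, the tuples $f(t^R,y^R)$ therefore define a split of $W$. It takes the value $\bullet$ only within $W'$, and not at both $x$ and $x'$. This contradicts the choice of $\sigma$.
\end{proof}

\begin{theorem}\label{thm:alg}
$\Csp(\Gamma)$ is in P.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:local} we can test whether $W$ has a legal split. In the injective case we try every candidate for the variable that may take the value $\bullet$. We can also compute the partition of $W$ given by some legal split: identify pairs of variables in the split instance for as long as a non-constant solution remains.

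Every stuck subset of $W$ lies within one class of this partition. Recursing on the classes, we decide with fewer than $|W|$ splits whether $W$ has a stuck subset. If $V$ has one, we find a minimal one by deleting variables for as long as a stuck subset remains.

The algorithm accepts if $V$ has no stuck subset. Otherwise it identifies the variables of a minimal stuck set, rejects if this creates an empty relation, and starts again. There are fewer than $|V|$ contractions. Correctness follows from Lemmas~\ref{lem:complete} and~\ref{lem:sound}.
\end{proof}

\section{Local Operations}\label{sec:local}

This section proves Theorem~\ref{thm:local}. A \emph{local operation} on $X^n$ is a homomorphism $\Sigma[X]^n\to\Sigma$, where $X\subseteq D_\bullet$ is finite and $\Sigma[X]$ is the induced substructure. Local operations can be composed and restricted, and their variables can be identified. Since the relations of $\Sigma$ contain the constant tuples over $D$, we may also substitute constants from $X\cap D$ for variables. A \emph{section} is the unary operation obtained by doing so for all variables but one.

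\subsection{Operations Induced at the Root}

Let $H$ be the product of the groups $\Aut(U_d)$, $d\in D$, acting diagonally on powers of $T$. Fix $p_d\in U_d$ for all $d\in D_\bullet$. For $\bar d\in D_\bullet^n$ put $U_{\bar d}:=U_{d_1}\times\dots\times U_{d_n}$ and $p_{\bar d}:=(p_{d_1},\dots,p_{d_n})$.

\begin{lemma}\label{lem:induce}
Let $f\in\C$ be canonical for $H$, and let $X\subseteq D_\bullet$ be finite with $|X|\ge2$. Compose $f$ with an automorphism so that the points $f(p_{\bar d})$, $\bar d\in X^n$, have meet $v$. Then $\phi(\bar d):=\pi(f(p_{\bar d}))$ is a non-constant local operation. Moreover, $f(U_{\bar d})\subseteq U_{\phi(\bar d)}$ for all $\bar d\in(X\cap D)^n$, and in the exact case for all $\bar d\in X^n$.
\end{lemma}

\begin{proof}
The map $\phi$ is not constant, because $\hat f$ is injective and $v$ is the meet.

Call the hulls $[f(U_{\bar d})]$ with $\bar d\in D^n$ \emph{box hulls}. If we identify each $U_d$ with $T$, then $f$ is diagonally canonical on such a box. By Lemma~\ref{lem:attach} the box is dispersed for the product of the groups $\Aut(U_{d_i})$. By Lemma~\ref{lem:dispersed}, box hulls are equal or disjoint, none contains $\hat f(v)$, and $[f(U_c^n)]$ does not contain $\hat f(p_d)$ for $d\ne c$. So no box hull contains all $\hat f(p_d)$ with $d\in X$, and therefore none contains $v$. This proves the inclusion for $\bar d\in(X\cap D)^n$.

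In the exact case let $J:=\{i:d_i=\bullet\}$ be a non-empty proper set of positions. Let $\bar x,\bar x'\in U_{\bar d}$ be such that all pairs $(x_i,x_i')$ with $i\notin J$ have the type of one pair $(y,y')$. Choose isomorphisms $\beta_i\colon\T\to U_{d_i}$ mapping $(y,y')$ to $(x_i,x_i')$. Let $f'(x,z)$ be $f$ with $x$ at the positions in $J$ and $\beta_iz$ at each other position $i$. Since $y\sim_{f'}y'$, the points $f(\bar x)$ and $f(\bar x')$ are equal or lie in a common box hull. By (T3), any two points of $U_{\bar d}$ are related in this way to a third. So $f(U_{\bar d})$ is a single point or lies in a box hull, and the inclusion follows.

Finally, take $n$ tuples over $X$ from $S(R)$ or $S_i(R)$, with witnesses $t^1,\dots,t^n\in R$. For $S_i(R)$ move the $i$-th entry of each witness to the appropriate point $p_d$ by an element of $H$. Then $f(t^1,\dots,t^n)\in R$ witnesses that the image under $\phi$ is in the relation.
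\end{proof}

\begin{lemma}\label{lem:extend}
Let $\phi$ be a non-constant local operation on $Y^n$, where $n=1$ or $Y\subseteq D$. Then some $f\in\C$ satisfies $f(U_{\bar d})\subseteq U_{\phi(\bar d)}$ for all $\bar d\in Y^n$. For every finite $X\supseteq Y$ there is a non-constant local operation on $X^n$ whose restriction to $Y^n$ is constant or equal to $\phi$.
\end{lemma}

\begin{proof}
List finitely many distinct points from the sets $U_{\bar d}$, $\bar d\in Y^n$. At most one of them involves $v$. The images of this list under all $n$-ary members of $\C$ form a relation $R$ preserved by $\C$. Since $\phi$ preserves $S(R)$, or the appropriate $S_i(R)$, some member of $\C$ maps the list as required. Compactness, over the finitely many parameters $v$ and $p_{\phi(\bar d)}$, gives $f$.

Canonise $f$ for $H$ and apply Lemma~\ref{lem:induce} to $X$. If the meet of the points $f(p_{\bar d})$ with $\bar d\in Y^n$ is now above $v$, the restriction to $Y^n$ is constant. Otherwise it equals $\phi$ up to an automorphism of $\D$, which we can undo.
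\end{proof}

\subsection{Tight Sets}

A finite set $X\subseteq D_\bullet$ with $|X|\ge2$ is \emph{tight} if every non-constant unary local operation on $X$ is an embedding of $\Sigma[X]$. Embeddings fix $\bullet$, because $D$ is a relation of $\Sigma$.

Every finite set of size at least two has a tight image under a unary local operation. Indeed, among its non-constant images of minimum size, which fall into finitely many orbits, choose one that satisfies a maximal set of atomic formulas. By Lemma~\ref{lem:extend}, every subset of size at least two of a tight set is tight.

We use the following consequence of the theorems of Post and Schaefer (see~\cite{Chen}). If a two-element structure with finite signature has a polymorphism that depends on at least two variables, then its CSP is in P, even when constants are allowed.

\begin{lemma}\label{lem:boolean}
In the exact case, let $X=\{a,\bullet\}$ be tight. Then $\Sigma[X]$ has a polymorphism that depends on at least two variables.
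\end{lemma}

\begin{proof}
Let $\phi$ be induced by $s$ on $X^6$, and let $a':=\phi(a,\dots,a)$. Substituting $a$ for some variables and identifying the others gives a unary operation that is constant or an embedding. So the range of $\phi$ is $\{a',\bullet\}$, and one of these unary operations is an isomorphism from $\Sigma[X]$ onto it. Compose $\phi$ with its inverse.

If the result depends only on the $i$-th variable, it is the $i$-th projection. Then $s(\bar x)=\hat s(v)$ holds for $\bar x\in\{v,p_a\}^6$ if and only if $x_i=v$. The two sides of (C3) have different variables in position $i$, so this contradicts Lemma~\ref{lem:pre}(1).
\end{proof}

For distinct $a,b\in D$ let $N(a,b)$ be the set of all $c\in D_\bullet$ such that every unary local operation on $\{a,b,c\}$ that identifies $a$ and $b$ is constant. Let $X$ be a finite set containing $a$ and $b$.

\begin{itemize}
\item[(N1)] $X\subseteq N(a,b)$ if and only if every unary local operation on $X$ that identifies $a$ and $b$ is constant. In this case $\phi(X)\subseteq N(\phi a,\phi b)$ for every non-constant unary local operation $\phi$ on $X$.
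\item[(N2)] If $X\subseteq N(a,b)$, then a local operation on $X^n$ that is constant on $\{a,b\}^n$ is constant.
\end{itemize}

Property (N1) follows from Lemma~\ref{lem:extend}. For (N2), consider the sections in one coordinate after another; this shows that the operation is constant on $(X\cap D)^n$. For a tuple that contains $\bullet$, identify the variables at the positions of $\bullet$ and substitute constants for the others.

For the rest of the section, apart from the final proof, fix a tight pair $\{a,b\}\subseteq D$ and put $N:=N(a,b)$. The structure $(\Sigma[N],a,b)$ is preserved by $\Aut(\D,a,b)$, so it is $\omega$-categorical. Let $E\subseteq N$ induce its model-complete core, and let $\rho\colon N\to E$ be a homomorphism to the core that is canonical for $\Aut(\D,a,b)$. Put $G:=\Aut(\Sigma[E])$ and $E':=E\cap D$. The automorphism group of the core is the stabiliser $G_{a,b}$. Both groups have at most $2^{n^{O(1)}}$ orbits of $n$-tuples.

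\begin{lemma}\label{lem:E}
\begin{enumerate}
\item Let $(a',b')$ be the image of $(a,b)$ under an embedding of $\Sigma[\{a,b\}]$. Every finite $X$ with $a',b'\in X\subseteq N(a',b')$ has a unary local operation into $E$ that maps $(a',b')$ to $(a,b)$.
\item Every finite subset of $E$ of size at least two is tight.
\item Every non-constant unary local operation from a subset of $E$ to $E$ extends to an element of $G$.
\end{enumerate}
In particular, every endomorphism of $\Sigma[E]$ is constant or preserves all $G$-orbits of tuples.
\end{lemma}

\begin{proof}
1. By Lemma~\ref{lem:extend} and (N1), the map $(a',b')\mapsto(a,b)$ extends to $X$ with values in $N$. Compose it with $\rho$.

For the other items we use that $\rho$ agrees on each finite subset of $E$ with an element of $G_{a,b}$. Hence a unary local operation with values in $N$ can be changed into one with values in $E$, without changing the values that already lie in $E$.

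2. We may assume that the subset $X$ contains $a$ and $b$. Let $\phi$ be a non-constant unary local operation on $X$. It embeds the tight pair $\{a,b\}$. By (N1) and item~1 there is $\theta$ such that $\theta\phi$ maps $X$ into $E$ and fixes $a,b$. By Lemma~\ref{lem:extend} and (N1), $\theta\phi$ extends to every larger finite subset of $E$ with values in $N$, and hence with values in $E$. By compactness it extends to an endomorphism of the core. So $\theta\phi$ is an embedding, and so is $\phi$.

3. Let $\phi\colon Y\to E$ be the operation and let $Y\subseteq X\subseteq E$ be finite. By Lemma~\ref{lem:extend} and item~2, $\phi$ extends to an embedding $\psi$ of $\Sigma[X]$. Consider a unary local operation on $\psi(X)\cup\{a,b\}$ that identifies $a$ and $b$. It is constant on $\phi(Y)\cup\{a,b\}\subseteq N$, and therefore on the tight set $\psi(X)$. So $\psi(X)\subseteq N$, and we may take $\psi$ with values in $E$. A back-and-forth argument finishes the proof.
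\end{proof}

\subsection{Cancellation}

A \emph{cancellation} is a non-constant local operation $f$ on $\{a,b\}^2$ with $f(a,a)=f(b,b)$.

\begin{lemma}\label{lem:cancel}
Suppose that there is a cancellation. Then either $|E|=2$ and $\Sigma[E]$ has a polymorphism that depends on two variables, or $E$ is finite and $\Sigma[E]$ has a Mal'tsev polymorphism.
\end{lemma}

\begin{proof}
Let $X\subseteq E$ be finite with $a,b\in X$. By Lemma~\ref{lem:extend} and (N2) the cancellation extends to $X^2$. Compose it with a unary local operation so that its range becomes tight. By (N2) some section separates $a$ and $b$, so Lemma~\ref{lem:E}(1) moves the range into $E$. By compactness we obtain a polymorphism $f$ of $\Sigma[E]$ that is not constant on $\{a,b\}^2$ and has $f(a,a)=f(b,b)=:o$. Then $f(x,x)=o$ for all $x$. By symmetry assume that $o':=f(a,b)\ne o$. This settles the case $|E|=2$.

The sections $f(a,\cdot)$ and $f(\cdot,b)$ are embeddings. Suppose that $\bullet\in E$. The endomorphisms $f(f(a,x),f(x,b))$ and $f(f(x,b),f(a,x))$ map $\bullet$ to $o\in D$, so they are constant. Putting $x=a$ gives $f(o,o')=f(o',o)=o$. Thus $f$ is constant on $\{o,o'\}^2$. Since $E\subseteq N(o,o')$ by Lemma~\ref{lem:E}(2), this contradicts (N2). Hence $E\subseteq D$.

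For $c\ne b$ we have $f(c,b)\ne o=f(c,c)$, so $f(c,\cdot)$ is injective. Similarly $f(\cdot,c)$ is injective for $c\ne a$. Let $c\in E\setminus\{a,b\}$. Then $f(b,c)\ne o$ and $f(c,a)\ne o$, so the remaining two sections are injective as well.

For $\alpha\in G_{a,b}$ the endomorphism $f(x,\alpha x)$ identifies $a$ and $b$. Hence $f(x,\alpha x)=o=f(x,x)$ for all $x$, and $\alpha$ is the identity. Since $G_{a,b}$ has finitely many orbits, $E$ is finite. So $(E;f)$ is a finite quasigroup, and such an algebra has a Mal'tsev term.
\end{proof}

\subsection{The Case Without Cancellation}

Now suppose that there is no cancellation. By (N2) and identification of variables, every non-constant local operation on $X^n$, where $a,b\in X\subseteq N$, separates $(a,\dots,a)$ from $(b,\dots,b)$. The proof of (N2) also shows that a polymorphism of $\Sigma[E]$ is constant as soon as it is constant on a product of two-element subsets of $E'$. Together these facts give:
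\begin{itemize}
\item[(K)] If $\psi$ is a non-constant polymorphism of $\Sigma[E]$ and $\mu_1,\dots,\mu_n$ are non-constant endomorphisms, then $\psi(\mu_1x,\dots,\mu_nx)$ is not constant. In particular, $\psi$ preserves all $G$-orbits of tuples.
\end{itemize}

\begin{lemma}\label{lem:siggers}
$\Sigma[E]$ has a $6$-ary polymorphism $\phi$ fixing $a$ and $b$ such that $\phi(x,y,x,z,y,z)$ and $\phi(y,x,z,x,z,y)$ lie in the same $G$-orbit for all tuples $x,y,z$ over $E'$.
\end{lemma}

\begin{proof}
By compactness it suffices to construct $\phi$ on $X^6$ for finite $X\subseteq E$ containing $a,b$. Let $\phi_0$ be induced by $s$ on $X^6$. Its diagonal maps $(a,b)$ to a copy $(a',b')$. A unary local operation on the range of $\phi_0$ that identifies $a'$ and $b'$ is constant, as there is no cancellation. So Lemma~\ref{lem:E}(1) gives $\theta$ such that $\phi:=\theta\phi_0$ maps into $E$ and fixes $a,b$. Lift $\theta$ to $u\in\C$ by Lemma~\ref{lem:extend}.

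Let $F,F'$ be the ternary operations obtained from $us$ by the two substitutions in (C3). Let $\chi,\chi'$ be the corresponding operations obtained from $\phi$, restricted to $(X\cap D)^3$. Then $F$ and $F'$ give equivalent results on all tuples, $F(U_{\bar d})\subseteq U_{\chi(\bar d)}$, and $F'(U_{\bar d})\subseteq U_{\chi'(\bar d)}$.

\emph{Claim. If $\chi(\bar d^1),\dots,\chi(\bar d^m)$ are distinct, then $\lambda\colon\chi(\bar d^j)\mapsto\chi'(\bar d^j)$ is a local operation.}

Let $R$ be preserved by $\C$, and let $t\in R$ be such that $\lambda$ is defined on $\pi(t)$. Let $\gamma_j\colon T\to U_{\bar d^j}$ be a triple of embeddings. Form $r$ by replacing each entry $x\in U_{\chi(\bar d^j)}$ of $t$ by $F(\gamma_jx)$, and form $r'$ in the same way with $F'$. Since $F\gamma_j\in\C$, Proposition~\ref{prop:free}(1) gives $t\equiv r\equiv r'$. Hence $e(r')\in R$ by (C2), and $\pi(r')=\lambda(\pi(t))$. By Lemma~\ref{lem:induce}, $e$ induces a non-constant local operation $\varepsilon$ on the range of $\chi'$, and $\varepsilon(\pi(r'))\in S(R)$. This range is tight, so $\varepsilon$ is an embedding and $\pi(r')\in S(R)$. The claim follows.

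Next we show that $\chi$ and $\chi'$ have the same kernel. By symmetry suppose that $\chi(\bar d^1)\ne\chi(\bar d^2)$ and $\chi'(\bar d^1)=\chi'(\bar d^2)$. Choose $\bar d^3$ with a different value under $\chi'$. If the three values under $\chi$ are distinct, the claim contradicts Lemma~\ref{lem:E}(2). Otherwise take one point from each of the three boxes. Their images under $F$ and $F'$ contradict Lemma~\ref{lem:rotation}.

By the claim, $\chi(\bar d)\mapsto\chi'(\bar d)$ is a non-constant local operation. It extends to an element of $G$ by Lemma~\ref{lem:E}(3).
\end{proof}

\begin{lemma}\label{lem:HJ}
Suppose that $E$ is infinite. Then there is a $G$-orbit $Z\subseteq E'$ with $|E'\setminus Z|\le1$. Moreover, there is an orbit $\Omega$ of $\Aut(\D,a,b)$ such that every finite subset of $Z$ is mapped into $\Omega$ by an element of $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:siggers}, $\phi$ depends on at least two variables on $\{a,b\}^6$. Hence it depends on both variables on some two-dimensional face of this cube. Otherwise a change of value along one edge would propagate to all parallel edges and exclude any other change. Substituting constants gives a binary polymorphism $f$ that depends on both variables.

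Let $A$ be the set of $x\in E'$ for which $f(x,\cdot)$ is constant, and $B$ the set of $y\in E'$ for which $f(\cdot,y)$ is constant. Both are proper subsets of $E'$. If $A\ne\emptyset$, then $f$ is constant on $E'\times B$. As some $f(x,\cdot)$ is injective, this forces $|B|\le1$. So after exchanging the arguments if necessary we have $|B|\le1$. Fix $c\in E'\setminus A$. For $y\in E'\setminus B$, the point $f(c,y)$ lies in the orbit of $y$ and in the orbit of $c$. So the orbit $Z$ of $c$ contains $E'\setminus B$.

Let $X\subseteq Z$ be finite and non-empty. Since $Z$ is an infinite orbit, Neumann's separation lemma (see~\cite{Cameron}) lets us assume $X\cap B=\emptyset$. For every $k$ we construct a $k$-ary polymorphism $F$ all of whose sections with constants from $X$ are non-constant. Start with a projection. Suppose that some section in the $i$-th variable is constant. By (K) its value $z$ lies in $Z$. Choose $\alpha\in G$ with $\alpha z=c$, and replace $F$ by $f(\alpha F(x_1,\dots,x_k),x_i)$. The section becomes $f(c,\cdot)$. Non-constant sections in the $i$-th variable stay non-constant by (K). Those in other variables do so because $X\cap B=\emptyset$. So the process ends.

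Colour $\bar x\in X^k$ by the $\Aut(\D,a,b)$-orbit of $F(\bar x)$. For large $k$ the Hales--Jewett theorem~\cite{HJ} gives a monochromatic combinatorial line. It defines an endomorphism, obtained from $F$ by substituting constants from $X$ for some variables and identifying the rest. This endomorphism is non-constant by (K), so it agrees on $X$ with an element of $G$. It maps $X$ into a single orbit. As there are finitely many orbits, one orbit $\Omega$ works for all $X$.
\end{proof}

\begin{lemma}\label{lem:tract}
Every finite-signature structure on $E$ whose relations are preserved by $G$ and $\phi$ has its CSP in P.
\end{lemma}

\begin{proof}
Let $Z$ be as in Lemma~\ref{lem:HJ} if $E$ is infinite, and let $Z:=E'$ otherwise. We first reduce to a structure on $Z$ with the same invariance, by removing $\bullet$ and then the point of $E'\setminus Z$, where these exist.

Consider one such step, from $Y\cup\{z\}$ to $Y$. Here $Y\subseteq D$ is preserved by $G$ and $\phi$, and $G$ fixes $z$. Let $O$ be the $G$-orbit of a pair $(x,y)$ of distinct points of $Y$. Let $P$ be the union of $O$ and the diagonal of $Y$. Define $\kappa\colon P\to Y\cup\{z\}$ by $\kappa(c,c):=c$ and $\kappa(O):=\{z\}$. This map commutes with $G$.

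We check that $\phi$ preserves $P$ and commutes with $\kappa$. Given six pairs from $P$, define an endomorphism $\mu(\xi)$ as follows. In the $i$-th position of $\phi$ put $\alpha_i\xi$ if the $i$-th pair is $\alpha_i(x,y)$ with $\alpha_i\in G$, and put the constant $c$ if the pair is $(c,c)$. Then $\phi$ maps the six pairs to $(\mu x,\mu y)$, and it maps their $\kappa$-values to $\mu z$. If $\mu$ is constant, then $\mu x=\mu y=\mu z$. Otherwise $(\mu x,\mu y)\in O$ and $\mu z=z$. So the preimages of our relations under $\kappa$ are preserved by $G$ and $\phi$. Replacing each variable by two variables gives the reduction.

Let $\Theta$ be the resulting structure on $Z$. Consider its expansion by all relations on $Z$ that are preserved by $G$ and $\phi$. These include the $G$-orbits, so the expansion is a model-complete core with the same orbits as $G$. It has the pseudo-Siggers polymorphism $\phi$. By Theorem~\ref{thm:known}(2), $\Theta$ is not hard. If $Z$ is finite, Theorem~\ref{thm:known}(3) applies.

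Otherwise take $\Omega$ from Lemma~\ref{lem:HJ}. It meets $Z$, so it lies in $N$. The map $\rho$ is canonical and preserves the orbits of tuples from $E$. Hence it maps $\Omega$ into $Z$, and the preimages of the relations of $\Theta$ form an orbit structure $\Theta'$ on $\Omega$ that agrees with $\Theta$ on $\Omega\cap Z$. Clearly $\rho$ is a homomorphism from $\Theta'$ to $\Theta$. By Lemma~\ref{lem:HJ} and compactness there is one in the other direction. So $\Theta'$ is not hard, and $\Csp(\Theta)=\Csp(\Theta')$ is in P because $\D$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If an instance has a non-constant solution, then it has one with a tight range $X$. Either $X=\{a,\bullet\}$, or $X$ contains a tight pair $\{a,b\}\subseteq D$. Up to $\Aut(\D)$ there are finitely many choices for $a$ and for $(a,b)$, and we try all of them.

Solutions with range $\{a,\bullet\}$ are detected by Lemma~\ref{lem:boolean} in the exact case, by assigning the two constants to each pair of variables in turn. In the injective case only one variable can take the value $\bullet$, so there is just one assignment to check.

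If $a,b\in X$, then $X\subseteq N(a,b)$. Applying $\rho$ gives a solution in $E$ in which two variables take the values $a$ and $b$. We try all pairs of variables. If there is a cancellation, we assign the two constants and use Lemma~\ref{lem:cancel}; finite structures with a Mal'tsev polymorphism have tractable CSPs, also with constants~\cite{BD}. If there is none, we constrain the pair of variables to the $G$-orbit of $(a,b)$ and use (K) and Lemma~\ref{lem:tract}. Each test that succeeds certifies a non-constant solution.
\end{proof}

\section{Main Results}\label{sec:main}

We now drop the standing assumptions on $\Gamma$ and prove the two theorems stated at the beginning.

\subsection{The Transfer Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An $n$-tuple generates a finite tree with fewer than $2n$ vertices. So $\T$ has at most $2^{n^{O(1)}}$ orbits of $n$-tuples. Since $\D$ is finitely bounded, such a tree can be guessed and verified in polynomial time, and $\Csp(\Gamma)$ is in NP.

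By Theorem~\ref{thm:known}(2), the core of $\Gamma$ has a pseudo-Siggers polymorphism if and only if $\Gamma$ is not hard. If $\Gamma$ is hard, then $\Csp(\Gamma)$ is NP-complete. Suppose that it is not hard. If it is flat, then $\Csp(\Gamma)$ is in P by Theorem~\ref{thm:known}(3) or by tameness. If it is not flat, then $\Csp(\Gamma)$ is in P by Theorem~\ref{thm:alg}.
\end{proof}

\subsection{Complexity Dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
The orbit structures of $\F_k$ have one element. An orbit of $\Aut(\Q_m,a,b)$ is a point or the intersection of a colour class with an open interval. In the second case it is a dense order without endpoints, in which tuples of the same order type lie in the same orbit. So every infinite orbit structure of $\Q_m$ is isomorphic to a reduct of $(\Q;<)$. By Theorem~\ref{thm:known}(3) both alphabets are tame, and Theorem~\ref{thm:main} applies.
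\end{proof}

Thus the Bodirsky--Pinsker conjecture holds for all reducts of the generic trees over $\Q_m$ and $\F_k$. For other alphabets our result is conditional on tameness, and we do not prove the conjecture in general. The proof uses that all vertices of $\T$ lie in one orbit and that there is no non-trivial invariant equivalence relation. It therefore does not cover unary labels on the vertices denoted by the variables, or structures that are interpretable in $\T$ in higher dimension.

\end{document}
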